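\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Poincar\'e Duality for Proper Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Lie group $G$ acting properly on a manifold, we give a short proof of Poincar\'e duality between $G$-equivariant $K$-theory and $K$-homology, as established by Guo, Mathai and Wang for almost-connected and discrete groups. One argument covers both classes of groups and both duality isomorphisms. It rests on the invertibility of the Dirac element on small balls, and needs neither induction, nor duality for compact groups, nor Kasparov's local dual Dirac element and its symmetry under the flip.
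\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a new proof of the equivariant Poincar\'e duality theorem of Guo, Mathai and Wang \cite{GMW}. Let $G$ be an almost-connected Lie group or a discrete group, acting properly and cocompactly on a manifold $X$. The theorem provides isomorphisms
\begin{equation}\label{eq:PD}
K^G_\bullet(C_\tau(X))\simeq K^G_\bullet(X),\qquad
K_G^\bullet(C_\tau(X))\simeq K_G^\bullet(X),
\end{equation}
where $C_\tau(X)$ is the algebra of $C_0$-sections of the complex Clifford bundle. As in \cite{GMW}, for an algebra $B$ and a space $Z$ we write
\begin{align*}
K^G_\bullet(B)&=K_\bullet(B\rtimes G), & K_G^\bullet(B)&=KK^G_\bullet(B,\C),\\
K_G^\bullet(Z)&=K_\bullet(C_0(Z)\rtimes G), & K^G_\bullet(Z)&=KK^G_\bullet(C_0(Z),\C).
\end{align*}
We prove \eqref{eq:PD} for all Lie groups, together with the versions in \cite{GMW} for manifolds with boundary and for non-cocompact actions. The other subjects of that paper, such as geometric $K$-homology and scalar curvature, are not treated here.

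In Section \ref{sec:main} we show that a single map $\mu$, composition with the Dirac element, is bijective (Theorem \ref{thm:main}). The idea is as follows. Restricting a $K$-homology class to a small ball around each point of $X$ defines a map $\sigma$. A thin neighbourhood of the diagonal in $X\times X$ is a bundle of balls over the first factor, and it contains a bundle of balls over the second. By Bott periodicity, the Dirac element is invertible along each of these bundles. The first bundle shows that $\sigma\circ\mu$ is bijective, and the second that $\sigma$ is injective. Hence $\mu$ is bijective, and no inverse has to be constructed.

In Section \ref{sec:PD} we read off \eqref{eq:PD} from this (Theorem \ref{thm:cocompact}), and then derive the two further versions (Theorems \ref{thm:boundary} and \ref{thm:noncocompact}). Besides the formal properties of $KK$-theory, the $K$-theoretic inputs are Bott periodicity for $\R^n$ and the Green--Julg theorem for proper actions.

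The proof in \cite{GMW} takes Kasparov's duality for compact groups as given. It reaches almost-connected groups through Abels' slices and induction isomorphisms, and discrete groups through a Mayer--Vietoris argument. The closest earlier work is the direct proof of Kasparov \cite[\S4]{Ka88}, \cite[Theorem 4.6]{Ka16}, developed further by Echterhoff--Emerson--Kim \cite{EEK}, Tu \cite{Tu} and Emerson--Meyer \cite{EM2}. The isomorphisms below follow from \cite{Ka88,Ka16,EM2} in the generality in which we state them, so our contribution is the proof. The direct proof constructs a local dual Dirac element $\Theta$, computes its product with the Dirac element, and shows by a further homotopy that $\Theta$ is symmetric under the flip of $X\times X$. We dispense with $\Theta$ and with that homotopy; Remark \ref{rem:compare} gives a precise comparison. A short proof for linear groups and Spin$^c$-manifolds appears in \cite{GM}, but it concerns geometric $K$-homology and quotes \cite{EM2} for the analytic statement.

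Several ideas are borrowed. The map $\mu$, the use of small balls, the comparison with the flat operator and the homotopy along geodesics all come from Kasparov's work. Parallel transport of coefficients is used as in \cite{EEK}. The principle that the two composites in a duality need only be invertible is standard in category theory; see \cite[Lecture V]{Scholze} for its use with six-functor formalisms, and \cite[Lemma 3.3]{RRS} for a use in $KK$-theory.

\tableofcontents

\section{Duality in Representable $KK$-theory}\label{sec:main}

This section is devoted to Theorem \ref{thm:main}. We first fix notation. From now on $G$ is a second countable Lie group with any number of components, so countable discrete groups are included. Manifolds are second countable, and actions on them are smooth and proper. Algebras and tensor products are $\Z_2$-graded.

For a locally compact $G$-space $Z$, a \emph{$Z$-algebra} is a separable $G$-$C_0(Z)$-algebra. We abbreviate
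\[
KK_Z(A,B)=\mathcal RKK^G_\bullet(Z;A,B),\qquad KK(A,B)=KK^G_\bullet(A,B),
\]
and write Kasparov products as compositions. We use the standard operations on these groups \cite[\S2]{Ka88}, \cite{LeGall}: pull-back along a $G$-map, forgetting structure along a $G$-map, and the exterior products $\otimes$ and $\otimes_Z$. If one of $\xi\in KK_Z(A,B)$ and $\xi'\in KK_Z(A',B')$ is even, then
\begin{equation}\label{eq:interchange}
(1_B\otimes_Z\xi')\circ(\xi\otimes_Z1_{A'})=(\xi\otimes_Z1_{B'})\circ(1_A\otimes_Z\xi').
\end{equation}
For an invariant open set $U\subset Z$, let $A_U=C_0(U)\otimes_ZA$ be the corresponding ideal, and let $\xi_U\in KK_U(A_U,B_U)$ be the restriction of $\xi$. Inclusions of ideals are denoted by $\iota$. A special case of \eqref{eq:interchange} is
\begin{equation}\label{eq:restrict}
\xi\circ\iota=\iota\circ\xi_U .
\end{equation}

\begin{definition}[{\cite[4.2]{Ka88}}]
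Let $W$ be a complete Riemannian $n$-manifold on which $G$ acts isometrically. Let $\Lambda$ be its complexified exterior algebra bundle, graded by parity. For a covector $\omega$ put
\[
c(\omega)=\operatorname{ext}(\omega)+\operatorname{int}(\omega),\qquad
\hat c(\omega)=\operatorname{ext}(\omega)-\operatorname{int}(\omega).
\]
Each $c(\omega)$ anticommutes with each $\hat c(\omega')$. The algebra $C_\tau(W)$ acts on $L^2(W,\Lambda)$ through $c$, and the de Rham operator $D=\sum_j\hat c(e_j)\nabla_{e_j}$ defines the \emph{Dirac element}
\[
d_W\in KK_0^G(C_\tau(W),\C).
\]
For an invariant open set $X\subset W$ we put $d_X=d_W\circ\iota\in KK_0^G(C_\tau(X),\C)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $X\subset W$ be as above, and let $A$ be $C_0(X)$ or $C_\tau(X)$. Then the map
\[
\mu\colon KK_X(A,C_\tau(X))\longrightarrow KK(A,\C),\qquad \mu(\xi)=d_X\circ\xi,
\]
is an isomorphism.
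\end{theorem}

For the rest of this section we write $T=C_\tau(X)$ and $d=d_X$, and $\rho$ is the distance function of $W$.

\subsection{Overview of the Proof}

In Section \ref{sec:balls} we show that $d$ is invertible along a family of small balls. This is the only analysis in the paper. The argument in Section \ref{sec:proof} is then formal. We start from the following classical result.

\begin{theorem}[Bott periodicity, {\cite[\S5, Theorem 7]{Ka80}}]\label{thm:Bott}
The Dirac element of Euclidean space is invertible in $KK^{O(n)}(C_\tau(\R^n),\C)$.
\end{theorem}

Forming associated bundles over the orthonormal frame bundle of $X$ is a functor from $KK^{O(n)}$ to $KK_X$ \cite[Theorem 3.4]{Ka88}, \cite[\S7]{LeGall}. Let $\mathcal C$ be the $X$-algebra with fibres $C_\tau(T_xX)$, and let $D^\flat_x$ be the de Rham operator of the Euclidean space $T_xX$. Theorem \ref{thm:Bott} then says that
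\begin{equation}\label{eq:flat}
[D^\flat]\in KK_X(\mathcal C,C_0(X))\quad\text{is invertible.}
\end{equation}
We also need homotopy invariance, in the following form.

\begin{lemma}\label{lem:homotopy}
Let $h_t\colon Y\to Z$ be a smooth equivariant homotopy between maps of $G$-manifolds, possibly with boundary, where $Z$ has an invariant metric. Let each of $A$ and $B$ be $C_0(Z)$ or $C_\tau(Z)$. There are isomorphisms of $Y$-algebras $h_1^*A\simeq h_0^*A$ and $h_1^*B\simeq h_0^*B$ under which $h_1^*\xi=h_0^*\xi$ for all $\xi\in KK_Z(A,B)$.
\end{lemma}

\begin{proof}
Parallel transport along the paths $t\mapsto h_t(y)$ identifies $h_t^*A$ with $h_0^*A$, equivariantly and continuously in $t$. The same holds for $B$. The pull-back of $\xi$ to $Y\times[0,1]$ is then a homotopy from $h_0^*\xi$ to $h_1^*\xi$.
\end{proof}

\subsection{The Dirac Element on Small Balls}\label{sec:balls}

By an \emph{operator cycle} over $Z$ we mean an invariant continuous family $(D_z)_{z\in Z}$ of odd self-adjoint first-order differential operators, on a bundle of manifolds over $Z$, that forms an unbounded Kasparov cycle for a bundle of Clifford algebras acting pointwise. Thus, for every smooth compactly supported Clifford section $a$, the graded commutator $[D,a]$ is bounded and $a(D\pm i)^{-1}$ is compact on the Hilbert $C_0(Z)$-module of $L^2$-sections. We also require the smooth compactly supported sections to be a core. By \cite{BJ}, the operator $D(1+D^2)^{-1/2}$ then defines a class $[D]$ in $KK_Z$.

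\begin{lemma}\label{lem:local}
Let $D_0$ and $D_1$ be operator cycles over $Z$. Suppose that invariant open subsets of their total spaces are identified over $Z$, together with the bundles, Clifford actions, $L^2$-inner products and operators on them. Then $[D_0]$ and $[D_1]$ have the same restriction to the ideal $J$ of Clifford sections over this common open set.
\end{lemma}

\begin{proof}
Let $E_0$ and $E_1$ be the two Hilbert modules. Multiplication by $a\in J$, followed by extension by zero, defines operators $E_j\to E_i$ for all $i,j\in\{0,1\}$. So $M_2(J)$ acts on $E_0\oplus E_1$. Since $D_0$ and $D_1$ agree over the open set, the off-diagonal entries satisfy the same commutator and compactness conditions as the diagonal ones. Thus $D_0\oplus D_1$ is an unbounded cycle for $M_2(J)$. Its pull-backs along the two corner embeddings $J\to M_2(J)$ represent the two restricted classes, and these embeddings are homotopic.
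\end{proof}

In particular, $d_X$ depends only on the metric of $X$, and not on $W$.

We now write $D$ in normal coordinates $v\in T_xX$ centred at $x$. Trivialise $\Lambda$ and the Clifford bundle by radial parallel transport, and multiply sections by the square root of the Jacobian of $\exp_x$. The $L^2$-inner product and the Clifford action then become the Euclidean ones. The operator $D$ becomes $D^\flat_x+R_x$, where
\[
R_x=\sum_{j,k}m_{jk}(x,v)\,\hat c(e_j)\,\partial_k+b(x,v)
\]
is odd and formally self-adjoint. Its coefficients are smooth in $(x,v)$, and the $m_{jk}$ are real functions with $m_{jk}(x,0)=0$.

Call $\delta\in(0,1]$ \emph{admissible at $x$} if $\exp_x$ embeds the open ball of radius $3\delta$ into $X$, and $\sum_{j,k}m_{jk}^2\le\frac14$ on this ball. A \emph{radius function} is a continuous invariant function $r$ on $X$ such that $r(x)$ is admissible at $x$ for every $x$. The largest admissible number $r_0(x)$ is invariant and locally bounded away from zero. Hence
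\begin{equation}\label{eq:radius}
r(x)=\inf_{y\in X}\bigl(r_0(y)+\rho(x,y)\bigr)
\end{equation}
is a $1$-Lipschitz radius function. For any radius function $r$, put
\[
U_r=\{(x,y)\in X\times X:\rho(x,y)<r(x)\},\qquad P_r=(C_0(X)\otimes T)_{U_r}.
\]
We regard $P_r$ as an $X$-algebra through the first coordinate.

\begin{proposition}\label{prop:balls}
For every radius function $r$, the class
\[
\eps_r=(1_{C_0(X)}\otimes d)\circ\iota\in KK_X(P_r,C_0(X))
\]
is invertible.
\end{proposition}

\begin{proof}
Choose a smooth function $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_x(v)=\chi(|v|/r(x))$, and define operators on the whole of $T_xX$ by
\[
D^t_x=D^\flat_x+t\,\chi_xR_x\chi_x,\qquad 0\le t\le1 .
\]
Since $\|D^\flat_xs\|=\|\nabla s\|$ in $L^2$, the bound on the $m_{jk}$ gives
\[
\|\chi_xR_x\chi_xs\|\le\tfrac12\|D^\flat_xs\|+C_x\|s\| .
\]
By the Kato--Rellich theorem, $D^t_x$ is self-adjoint on the Sobolev space $H^1$, with the same cores as $D^\flat_x$. In a local frame of $TX$, the operator $D^t_x\colon H^1\to L^2$ is norm-continuous in $(x,t)$, and hence so are the resolvents $(D^t_x\pm i)^{-1}\colon L^2\to H^1$. By Rellich's lemma, these become compact on $L^2$ after multiplication by a compactly supported function. The principal symbol of $D^t_x$ is $\hat c$ of a covector, so graded commutators with smooth compactly supported Clifford sections are bounded. The family is invariant, and is therefore an operator cycle over $X\times[0,1]$. It follows that $[D^1]=[D^\flat]$, which is invertible by \eqref{eq:flat}.

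Normal coordinates identify $P_r$ with the ideal of $\mathcal C$ over the set $|v|<r(x)$. Expanding the balls radially shows that $\iota\colon P_r\to\mathcal C$ is a homotopy equivalence of $X$-algebras. Over this set $D^1_x$ agrees with $D$. Lemma \ref{lem:local}, applied to $D^1$ and to the constant family $D$ on $X\times W$, gives $\eps_r=[D^1]\circ\iota$. Both factors are invertible.
\end{proof}

For any $X$-algebra $B$ we have $(B\otimes T)_{U_r}=B\otimes_XP_r$. Consequently
\begin{equation}\label{eq:epsB}
(1_B\otimes d)\circ\iota=1_B\otimes_X\eps_r\in KK_X\bigl((B\otimes T)_{U_r},B\bigr)\quad\text{is invertible.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Take $r$ as in \eqref{eq:radius}. Write $U=U_r$ and $P=P_r$, and let $p_1,p_2\colon U\to X$ be the projections. Algebras over $X\times X$ or $U$ are regarded as $X$-algebras through the first coordinate. Define
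\[
\sigma\colon KK(A,\C)\longrightarrow KK_X\bigl((T\otimes A)_U,T\bigr),\qquad
\sigma(\eta)=(1_T\otimes\eta)\circ\iota .
\]

\smallskip\noindent
\emph{Step 1: $\sigma$ is injective.}
Let $V=\{(x,y):\rho(x,y)<r(y)/2\}$ be the mirror image of $U_{r/2}$. On $V$ we have
\[
r(y)\le r(x)+\rho(x,y)<r(x)+r(y)/2,
\]
so $V\subset U$. Suppose that $\sigma(\eta)=0$. Forget the $X$-structure, compose with $d$, and restrict to the ideal $(T\otimes A)_V$. By \eqref{eq:interchange},
\[
0=d\circ(1_T\otimes\eta)\circ\iota=\eta\circ(d\otimes1_A)\circ\iota
\quad\text{in }KK\bigl((T\otimes A)_V,\C\bigr).
\]
Exchanging the two tensor factors turns $(d\otimes1_A)\circ\iota$ into the invertible class \eqref{eq:epsB} for $B=A$ and the radius function $r/2$. Hence $\eta=0$.

\smallskip\noindent
\emph{Step 2: $\sigma\circ\mu$ is bijective.}
For $\xi\in KK_X(A,T)$, the class $1_T\otimes\xi$ lies in $KK_{X\times X}(T\otimes A,T\otimes T)$. So \eqref{eq:restrict} gives
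\[
\sigma(\mu(\xi))=(1_T\otimes d)\circ(1_T\otimes\xi)\circ\iota
=\bigl[(1_T\otimes d)\circ\iota\bigr]\circ(1_T\otimes\xi)_U .
\]
The class in brackets is invertible, by \eqref{eq:epsB} with $B=T$. It remains to show that
\[
KK_X(A,T)\longrightarrow KK_X\bigl((T\otimes A)_U,(T\otimes T)_U\bigr),\qquad
\xi\longmapsto(1_T\otimes\xi)_U=1_{p_1^*T}\otimes_Up_2^*\xi,
\]
is bijective. The geodesics $h_t(x,y)=\exp_x(t\exp_x^{-1}y)$ form an equivariant homotopy from $p_1$ to $p_2$. By Lemma \ref{lem:homotopy} we may replace $p_2^*\xi$ by $p_1^*\xi$, and $p_1^*T$ by $p_2^*T=P$, through isomorphisms that do not depend on $\xi$. The map then becomes
\[
\xi\longmapsto1_P\otimes_Up_1^*\xi=1_P\otimes_X\xi .
\]
By \eqref{eq:interchange},
\[
1_P\otimes_X\xi=(\eps_r\otimes_X1_T)^{-1}\circ\xi\circ(\eps_r\otimes_X1_A),
\]
so this map is a bijection onto $KK_X(P\otimes_XA,P\otimes_XT)$.

\smallskip
Step 2 shows that $\sigma$ is surjective. By Step 1 it is bijective, and hence so is $\mu$. \qed

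\begin{remark}\label{rem:compare}
Kasparov's proof in \cite{Ka88} consists of the construction of $\Theta$ (Definition 4.4), a homotopy along geodesics (Lemma 4.5), the symmetry of $\Theta$ under the flip (Lemma 4.6), and the identity $\Theta\otimes d=1$ (Theorem 4.8). Lemma \ref{lem:homotopy} plays the role of the second item. Proposition \ref{prop:balls} plays the role of the fourth, but asks only for invertibility. The first and third items have no counterpart here: Step 1 simply applies Proposition \ref{prop:balls} a second time, with the coordinates exchanged. The usual proof of Theorem \ref{thm:Bott} does use a rotation of $\R^n\times\R^n$. What the argument shows is that no such rotation has to be carried out on $X\times X$, or made compatible with the Clifford bundles.
\end{remark}

\section{Poincar\'e Duality}\label{sec:PD}

We now translate Theorem \ref{thm:main} into the statements of \cite[\S3]{GMW}. Recall that representable $K$-theory is $RK_G^\bullet(X)=KK_X(C_0(X),C_0(X))$.

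The actions $c$ and $i\hat c$ identify $C_\tau(X)\otimes_XC_\tau(X)$ with the sections of $\operatorname{End}(\Lambda)$, an $X$-algebra that is Morita equivalent to $C_0(X)$. So tensoring with $C_\tau(X)$ is a self-equivalence of $KK_X$. Theorem \ref{thm:main} with $A=C_\tau(X)$ therefore gives, for every $X\subset W$ as before, an isomorphism
\begin{equation}\label{eq:RK}
RK_G^\bullet(X)\simeq K_G^\bullet(C_\tau(X)),\qquad
\xi\longmapsto d_X\circ(1_{C_\tau(X)}\otimes_X\xi).
\end{equation}
Crossed products enter through the following standard result, which holds for arbitrary proper spaces.

\begin{theorem}[Green--Julg, {\cite[Theorem 4.2]{EM1}; see also \cite[\S1]{EM2}}]\label{thm:GJ}
Let $Z$ be a second countable, locally compact, proper and cocompact $G$-space, and let $B$ be a $Z$-algebra. There is an isomorphism
\[
KK_Z(C_0(Z),B)\simeq K_\bullet(B\rtimes G),
\]
natural in $B$. If $B$ is an algebra over a closed invariant subset $Z'\subset Z$, then the isomorphisms for $Z'$ and $Z$ correspond under composition with $C_0(Z)\to C_0(Z')$.
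\end{theorem}

\subsection{Cocompact Actions}

\begin{theorem}[Duality for cocompact actions]\label{thm:cocompact}
Let a Lie group $G$ act properly and cocompactly on a manifold $X$. Then
\[
K^G_\bullet(C_\tau(X))\simeq K^G_\bullet(X),\qquad
K_G^\bullet(X)\simeq K_G^\bullet(C_\tau(X)).
\]
The second isomorphism sends the class of an equivariant vector bundle $E$ to the class $[D_E]$ of the de Rham operator twisted by $E$.
\end{theorem}

\begin{proof}
An invariant metric exists \cite{Palais}, and it is complete by cocompactness. So we may take $W=X$. By Theorem \ref{thm:GJ}, the two left-hand sides are $KK_X(C_0(X),C_\tau(X))$ and $RK_G^\bullet(X)$. Apply Theorem \ref{thm:main} with $A=C_0(X)$ to the first, and \eqref{eq:RK} to the second. For $\xi=[E]$, the Kasparov product in \eqref{eq:RK} is the usual twisting of $D$ by $E$.
\end{proof}

\begin{remark}
When $G$ is almost-connected or discrete, $K_G^\bullet(X)$ coincides with the theory built from finite-dimensional equivariant vector bundles \cite{Phillips,LO}; see \cite[\S1]{EM1} for the comparison. Theorem \ref{thm:cocompact} thus gives both the almost-connected and the discrete duality theorems of \cite{GMW}, with either definition of $K$-theory. The restriction on $G$ is needed only for this comparison.
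\end{remark}

\subsection{Manifolds with Boundary}

\begin{theorem}[Duality with boundary]\label{thm:boundary}
Let a Lie group $G$ act properly and cocompactly on a manifold with boundary $\bar X$, and let $X$ be its interior. Then
\[
K^G_\bullet(C_\tau(X))\simeq K^G_\bullet(\bar X),\qquad
K_G^\bullet(\bar X)\simeq K_G^\bullet(C_\tau(X)).
\]
The first isomorphism is the map $\xi\mapsto d_X\circ\xi$ on $KK_{\bar X}(C_0(\bar X),C_\tau(X))\simeq K^G_\bullet(C_\tau(X))$.
\end{theorem}

\begin{proof}
Fix an invariant metric on $\bar X$ and an equivariant collar \cite[Theorem 3.5]{Kank}. Form the double $W=\bar X\cup\bar X'$, and put $X'=W\setminus\bar X$. Extend the metric to $W$ and average it using a cut-off function. The result is invariant and complete, and it is unchanged on $\bar X$.

The collar makes $X\to\bar X$ and $X'\to\bar X'$ smooth equivariant homotopy equivalences. By Lemma \ref{lem:homotopy}, restriction along either map is bijective on the groups considered in that lemma. In particular $K_G^\bullet(\bar X)\simeq RK_G^\bullet(\bar X)\simeq RK_G^\bullet(X)$, and \eqref{eq:RK} gives the second isomorphism.

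For the first, consider the diagram
\[
\begin{CD}
K^G_\bullet(C_\tau(X)) @>>> K^G_\bullet(C_\tau(W)) @>q>> K^G_\bullet(C_\tau(\bar X'))\\
@VVV @VV{\simeq}V @VV{\simeq}V\\
K^G_\bullet(\bar X) @>>> K^G_\bullet(W) @>>> K^G_\bullet(X').
\end{CD}
\]
The left arrow is the map in the statement, and the middle one comes from Theorem \ref{thm:cocompact}. The right one is the composition of isomorphisms
\[
K^G_\bullet(C_\tau(\bar X'))\simeq KK_{\bar X'}(C_0(\bar X'),C_\tau(\bar X'))
\simeq KK_{X'}(C_0(X'),C_\tau(X'))\xrightarrow{\ \mu\ }K^G_\bullet(X').
\]
By the naturality in Theorem \ref{thm:GJ}, commutativity of the two squares amounts to the identities $d_W\circ\iota=d_X$ and $d_{X'}\circ\xi_{X'}=d_W\circ\xi\circ\iota$. The first is a definition, and the second follows from \eqref{eq:restrict}.

Folding $W$ onto $\bar X$ is a proper equivariant retraction, so the bottom row is a split short exact sequence. Hence $q$ is surjective in both degrees. The six-term sequence of the ideal $C_\tau(X)\rtimes G\subset C_\tau(W)\rtimes G$ now shows that the top row is short exact too. The left arrow is therefore an isomorphism.
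\end{proof}

\subsection{Non-cocompact Actions}

Let $RK^G_\bullet(X)=\varinjlim K^G_\bullet(Z)$, where $Z$ runs over the closed cocompact invariant subsets of $X$.

\begin{theorem}[Duality without cocompactness]\label{thm:noncocompact}
Let a Lie group $G$ act properly and isometrically on a complete Riemannian manifold $X$. Then
\[
K^G_\bullet(C_\tau(X))\simeq RK^G_\bullet(X),\qquad
RK_G^\bullet(X)\simeq K_G^\bullet(C_\tau(X)).
\]
\end{theorem}

\begin{proof}
The second isomorphism is \eqref{eq:RK} with $W=X$. For the first, take a smooth, invariant, locally finite partition of unity $(\psi_k)_{k\ge1}$ with cocompact supports, and put $f=\sum_kk\psi_k$. The sublevel sets of $f$ at an increasing unbounded sequence of regular values are cocompact manifolds with boundary $\bar X_j$. They are cofinal among the closed cocompact invariant subsets, and their interiors $X_j$ exhaust $X$.

Theorem \ref{thm:boundary} gives isomorphisms $K^G_\bullet(C_\tau(X_j))\simeq K^G_\bullet(\bar X_j)$, defined by composition with $d_{X_j}$. By Lemma \ref{lem:local}, each $d_{X_j}$ is the restriction of $d_X$. Together with the naturality in Theorem \ref{thm:GJ}, this shows that the isomorphisms commute with the maps induced by $\bar X_j\subset\bar X_{j+1}$. Since $C_\tau(X)\rtimes G$ is the direct limit of the ideals $C_\tau(X_j)\rtimes G$, continuity of $K$-theory completes the proof.
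\end{proof}

\begin{remark}
Properness is left implicit in the versions of Theorems \ref{thm:boundary} and \ref{thm:noncocompact} stated in \cite{GMW}, but it cannot be omitted. If $G=\R$ acts on a point, the first isomorphism would identify $K_0(C^*(\R))=0$ with the non-zero group $KK_0^{\R}(\C,\C)$.
\end{remark}

\end{document}
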